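\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\coker}{coker}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Trefor}{\mathfrak T}

\title{Flat Connections in Genus Two and the Join of Two Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of the integral cohomology ring of the moduli
space of flat $\SU$ connections on a punctured surface of genus $2$ with
holonomy $-1$ at the puncture, by mapping it explicitly onto the join of
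two conics in $\PP^5(\CC)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1967 Newstead \cite{N1} found the Betti numbers of the moduli space of
flat $\SU$ connections on a once-punctured surface with holonomy $-1$ at
the puncture. Atiyah and Bott \cite{AB} proved that its cohomology has no
torsion. Thaddeus obtained the intersection pairings from the Verlinde
formula \cite{T1}, and later recovered the groups from a Morse--Bott
function whose perfection he proved with the help of symplectic geometry
\cite{T2}.

In genus $2$ the space in question is $A:=M/G$, where $G=\SU$ acts by
conjugation on
$$M:=\{(a,b,a',b')\in G^4\mid [a,b][a',b']=-1\}.$$
Its integral cohomology ring is already recorded in
\cite[\S10, Remark 2]{N1}, as is pointed out in \cite{SS}. The ring can be
read off once $A$ is known to be a smooth intersection of two quadrics in
$\PP^5(\CC)$. That fact rests on the Narasimhan--Seshadri theorem
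\cite{NS} and on the classification of stable bundles in \cite{N2,NR}.

Ho, Jeffrey, Selick and Xia \cite{HJSX} gave a purely topological
computation. They parametrize the fibres of the commutator map by
arc length along a family of curves, retract two halves of $A$ onto the
space of commuting pairs, and find the cohomology of that space with its
Bocksteins. The cup product then comes from an extension problem in the
cohomology of a circle bundle.

The purpose of this paper is to give a more direct proof. We solve the
equation $[a,b]=c$ in closed form, and use the solution to write down a
map $f:A\to\PP^5(\CC)$ of degree one onto the join of two conics. The
relation $x^3=4$ for the generator $x$ of $H^2(A)$ becomes the fact that
two plane conics meet in four points. The same map detects $H_2(A)$, and
Poincar\'e duality supplies the rest. The proof needs only quaternion
arithmetic, transversality and basic algebraic topology. It uses no
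information about the homotopy type of the space of commuting pairs, and
no result of the papers cited above. Characteristic classes enter only in
the applications.

Let $\nu:G^2\to G$ be the map $\nu(a,b)=[a,b]=aba^{-1}b^{-1}$, and put
$\Trefor:=\nu^{-1}(1)$. We prove the following.
\begin{enumerate}
\item (Main theorem, Theorem \ref{main}.) The ring $H^*(A;\ZZ)$ has an
additive basis $1,x,s_1,\dots,s_4,y,z$ in degrees $0,2,3,\dots,3,4,6$, with
$x^2=4y$ and $xy=s_1s_2=s_3s_4=z$.
\item Over $G\setminus\{1\}$, the map $\nu$ has an explicit equivariant
trivialization with fibre $\SO$ (Theorem \ref{triv}).
\item The cohomology of the prequantum circle bundle over $A$ is given by
Theorem \ref{preq}.
\item The bundle $M\to A$ is trivial over two open sets, with transition
function $(g,h)\mapsto g^{-1}h$ (Corollary \ref{trans}).
\item The cohomology of $M$ is given by Theorem \ref{cohM}.
\item $\Trefor\simeq S^2\vee S^3\vee S^3\vee(S^3\cup_2e^4)$
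(Theorem \ref{pairs}).
\end{enumerate}

These statements cover all six results listed in the introduction of
\cite{HJSX}; our contribution is the proofs. Several ingredients are
borrowed. Cutting the moduli space according to the trace of $[a,b]$ goes
back to \cite{N1}, and is also the starting point of \cite{SS} and
\cite{HJSX}. The existence of a trivialization as in (2) follows from
Ehresmann's theorem, so the point there is the formula. The use of
$ab-ba$ to invert $a$ and $b$ simultaneously is a classical device from
Kleinian groups (J{\o}rgensen's Lie product), and the traces of $a,b,ab$
are the Fricke coordinates. The target of $f$ is a singular intersection
of two quadrics, suggested by \cite{N2,NR}. The closest precedent for a
topological comparison with a projective model is due to Herald and Kirk
\cite{HK}. They cut the space with holonomy $+1$ in the same way, and
identify it with $\PP^3(\CC)$ using Wall's classification of
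$6$-manifolds.

The main theorem is proved in \S\ref{s:comm} and \S\ref{s:A}. We apply it
to the prequantum bundle in \S\ref{s:preq} and to $M$ in \S\ref{s:M}.
Commuting pairs are treated in \S\ref{s:pairs}, which is independent of
the other proofs.

Notation: homology and cohomology have integer coefficients unless we say
otherwise. We keep the names of spaces used in \cite{HJSX}.

\section{The commutator map}\label{s:comm}

\subsection{Preliminaries}

Regard $G$ as the unit sphere in $\HH$, with inner product
$\langle p,q\rangle=\re(\bar pq)$. Identify $\im\HH$ with $\RR^3$ by the
basis $i,j,k$. Conjugation identifies $K:=G/\{\pm1\}\cong\PP^3(\RR)$ with
$\SO$. The image $\bar T\subset K$ of the torus $T=\{e^{i\phi}\}$ is the
stabilizer of $i$. For $\theta\in[0,\pi]$ and $S\subset[0,\pi]$, put
$$X_\theta:=\nu^{-1}(e^{i\theta}),\qquad
W_S:=\{(a,b)\in G^2\mid \arccos\re[a,b]\in S\}.$$

Recall that
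\begin{gather*}
\im(ab)=(\re a)\im b+(\re b)\im a+\im a\times\im b,\\
ab-ba=2\,\im a\times\im b.
\end{gather*}
So if $a$ and $b$ do not commute, the columns $\im a,\im b,\im(ab)$ form a
positively oriented basis of $\RR^3$. The Gram--Schmidt process gives
\begin{equation}\label{GS}
\bigl(\im a,\ \im b,\ \im(ab)\bigr)=\Phi R,
\end{equation}
where $\Phi=\Phi(a,b)\in K$ and $R$ is upper triangular with positive
diagonal. The first column of $\Phi$ is the direction of $\im a$, and the
third is the direction of $ab-ba$.

\subsection{Explicit trivialization}

\begin{theorem}\label{triv}
The map
$$(\nu,\Phi):G^2\setminus\Trefor\longrightarrow(G\setminus\{1\})\times K$$
is a diffeomorphism. It is $K$-equivariant, where $K$ acts on $G$ by
conjugation and on itself by left translation.
\end{theorem}

\begin{proof}
The map is clearly smooth and equivariant. Fix $c\ne1$ and a matrix in $K$
with first column $r$ and third column $n$. Put $u:=(1-c)/|1-c|$. Then
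$\re u>0$, and $u^2=-c$ because $1-c=-c(1-\bar c)$. For every $a\in G$,
\begin{equation}\label{perp}
\langle\bar aun,n\rangle=\langle u,a\rangle.
\end{equation}

Suppose that $(a,b)$ is a preimage. Then $ab-ba=(1-\bar c)ab$ is a
positive multiple of $n$, so $ab=un$. Since $b\perp n$, equation
\eqref{perp} gives $a\perp u$. As $\im a$ is a positive multiple of $r$,
this forces
\begin{equation}\label{inverse}
a=\frac{(\re u)\,r-\langle u,r\rangle}
{\bigl|(\re u)\,r-\langle u,r\rangle\bigr|},\qquad b=\bar aun.
\end{equation}

Conversely, define $a$ and $b$ by these smooth formulas. Then $a\perp n$
and $a\perp u$, so $b\perp n$ by \eqref{perp}. Conjugation by $n$ acts on
$n^\perp$ as $q\mapsto\bar q$. Hence
$$ba=n\,\bar b\bar a\,\bar n=n\,\overline{un}\,\bar n=-\bar un.$$
It follows that $[a,b]=(ab)(ba)^{-1}=-u^2=c$ and $ab-ba=2(\re u)n$. Thus
$(a,b)$ is a preimage.
\end{proof}

\begin{corollary}
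For $\theta\in(0,\pi]$, the map $\Phi:X_\theta\to K\cong\PP^3(\RR)$ is a
$T$-equivariant diffeomorphism. \qed
\end{corollary}

\subsection{A map to the conic}

For $v\in\CC^3$ write $v\cdot v=v_1^2+v_2^2+v_3^2$, and let
$C\subset\PP^2(\CC)$ be the conic $v\cdot v=0$. This equation says that
the real and imaginary parts of $v$ are orthogonal and of equal length.
Therefore
$$\zeta(g):=g^{-1}(j)+\sqrt{-1}\,g^{-1}(k)$$
defines a diffeomorphism from $K$ onto
$\{v\in\CC^3\mid v\cdot v=0,\ |v|^2=2\}$. It turns left translation by
$\bar T$ into multiplication by unit scalars. We may thus identify $S^2$
with $C$ by $g^{-1}(i)\leftrightarrow[\zeta(g)]$, both being
$\bar T\backslash K$.

The frame $\Phi$ is not defined on commuting pairs. The next lemma is all
that we need in order to deal with them.

\begin{lemma}\label{extend}
There is a continuous conjugation-invariant map $\rho:W_{[0,\pi/3]}\to C$
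which equals $[\zeta\circ\Phi]$ on $X_{\pi/3}$.
\end{lemma}

\begin{proof}
Write $c=[a,b]$ and $t=(\re a,\,-\re b,\,\re(ab))^\top$. On
$W_{[0,\pi/3]}$ define the invariant function
$$F:=\Phi^{-1}(\im c)+(\re c-\tfrac12)\,t\in\RR^3.$$
The first term has length $|\im c|$, so it is continuous if we set it
equal to $0$ on $\Trefor$. On $X_{\pi/3}$, the vector $F$ is a positive
multiple of $\Phi^{-1}(i)$. We can therefore take $\rho=F/|F|$, provided
that $F$ has no zeros.

If $c=1$, then $F=t/2$. This is nonzero, since $t=0$ would give
$-ab=\overline{ab}=\bar b\bar a=ba$.

If $c\ne1$, take real parts in
$$\bar ca=bab^{-1},\qquad cb=aba^{-1},\qquad \bar c\,ab=ba.$$
We find that the inner products of $\im c$ with $\im a$, $\im b$,
$\im(ab)$ are the entries of $(1-\re c)\,t$. By \eqref{GS}, this says that
$R^\top\Phi^{-1}(\im c)=(1-\re c)\,t$. Hence
$$F=\Bigl(I+\frac{\re c-\frac12}{1-\re c}\,R^\top\Bigr)\Phi^{-1}(\im c).$$
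Since $\frac12\le\re c<1$, the matrix in parentheses is triangular with
positive diagonal, and $\im c\neq0$. So $F\ne0$.
\end{proof}

\section{The moduli space $A$}\label{s:A}

\subsection{Coordinates on $A$}

At each point of $M$, at least one of the two commutators differs from
$1$. By Theorem \ref{triv}, the defining equation of $M$ is therefore
regular, and $K$ acts freely. So $A$ is a closed $6$-manifold.

Define functions on $M$ by
$$\theta:=\arccos\re[a,b],\qquad g:=\Phi(a,b),\qquad h:=\Phi(a',b').$$
Since $[a',b']=-\overline{[a,b]}$, the frame $g$ is defined for $\theta>0$
and $h$ for $\theta<\pi$. Let $A_S\subset A$ be the set where
$\theta\in S$, and put $U:=A_{[0,\pi)}$ and $V:=A_{(0,\pi]}$.

\begin{lemma}\label{coords}
{~}
\begin{itemize}
\item[a)] Each of the pairs $(U,U\cap V)$ and $(V,U\cap V)$ is
diffeomorphic to $(W_{[0,\pi)},W_{(0,\pi)})$.
\item[b)] Evaluating $(\theta,g,h)$ on representatives in
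$X_\theta\times X_{\pi-\theta}$ gives a diffeomorphism
$U\cap V\cong(0,\pi)\times\bar T\backslash(K\times K)$.
\item[c)] The spaces $U$, $V$ and $A$ are simply connected.
\end{itemize}
\end{lemma}

\begin{proof}
a) A point of $U$ has a unique representative with $h=1$. By Theorem
\ref{triv}, every $(a,b)\in W_{[0,\pi)}$ extends uniquely and smoothly to
such a representative. For $V$, normalize $g=1$ and use $(a',b')$.

b) By Theorem \ref{triv}, $([a,b],g,h)$ identifies the part of $M$ over
$U\cap V$ with $(G\setminus\{\pm1\})\times K\times K$. The first
coordinate can be conjugated to $e^{i\theta}$, whose stabilizer is
$\bar T$.

c) The space $W_{[0,\pi)}$ is the complement in $S^3\times S^3$ of the
closed submanifold $X_\pi$ of codimension $3$, so it is simply connected.
Since $U\cap V$ is connected, van Kampen's theorem applies to $A$.
\end{proof}

\subsection{A map to $\PP^5(\CC)$}

Write points of $\PP^5(\CC)$ as $[v:w]$ with $v,w\in\CC^3$. Using the
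coordinates of Lemma \ref{coords}(b) in the middle line, define
$f:A\to\PP^5(\CC)$ by
$$f:=\begin{cases}
[\rho(a,b):0]&0\le\theta\le\pi/3;\\
[(2\pi-3\theta)\,\zeta(g):(3\theta-\pi)\,\zeta(h)]
 &\pi/3\le\theta\le2\pi/3;\\
[0:\rho(a',b')]&2\pi/3\le\theta\le\pi.
\end{cases}$$
The middle line is well defined because an element of $\bar T$ multiplies
$\zeta(g)$ and $\zeta(h)$ by the same scalar. The formulas agree on the
overlaps by Lemma \ref{extend}, so $f$ is continuous.

The two outer pieces of $A$ are mapped into conics. The open piece
$A_{(\pi/3,2\pi/3)}$ is mapped diffeomorphically onto the connected
complex threefold
$$J:=\{[v:w]\mid v\cdot v=w\cdot w=0,\ v\ne0,\ w\ne0\}.$$
Indeed, $|w|/|v|$ determines $\theta$, and rescaling $v$ and $w$ to length
$\sqrt2$ recovers $(g,h)$ up to $\bar T$. Since $A$ is simply connected,
it is orientable; we orient it compatibly with $J$. Let $x\in H^2(A)$ be
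the pullback by $f$ of the hyperplane class.

\begin{lemma}\label{cube}
$x^3[A]=4$.
\end{lemma}

\begin{proof}
The cube of the hyperplane class is Poincar\'e dual to the plane
$\Pi:=\{[v:Dv]\}$, where $D=\operatorname{diag}(1,2,3)$. This plane misses
the images of the outer pieces, so $x^3[A]$ is its intersection number
with $J$. On $\Pi$ the equations of $J$ read
$$v_1^2+v_2^2+v_3^2=0,\qquad v_1^2+4v_2^2+9v_3^2=0.$$
The solutions are the four points with $[v_1^2:v_2^2:v_3^2]=[5:-8:3]$. At
each of them the gradients $2v$ and $2D^2v$ are independent. These are
transverse intersections of complex manifolds, so each counts $+1$.
\end{proof}

\subsection{Cohomology of $A$}

\begin{lemma}\label{H2}
Evaluation of $x$ is an isomorphism $H_2(A)\to\ZZ$.
\end{lemma}

\begin{proof}
By Lemma \ref{coords}(a) and Theorem \ref{triv},
$$U\cap V\cong W_{(0,\pi)}\cong(0,\pi)\times S^2\times K,$$
where the last coordinate is $h^{-1}g$. Thus $H_1(U\cap V)=\ZZ/2$, and
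$H_2(U\cap V)$ is generated by the sphere
$$m:=\{\theta=\pi/3,\ g=h\}.$$
Since $H_2(G^2)=0$, the Mayer--Vietoris sequence of
$G^2=W_{[0,\pi)}\cup W_{(0,\pi]}$ shows that
$H_2(W_{(0,\pi)})\to H_2(W_{[0,\pi)})$ is onto. So $m$ generates both
$H_2(U)$ and $H_2(V)$. The exact sequence
$$H_2(U)\oplus H_2(V)\to H_2(A)\to H_1(U\cap V)$$
now shows that $\ZZ m$ has index at most $2$ in $H_2(A)$. The map $f$
takes $m$ homeomorphically onto a conic, so $x(m)=2$ for a suitable
orientation of $m$.

Next consider the cylinder
$$\{\pi/3\le\theta\le2\pi/3,\ g=1,\ h\in\bar T\}.$$
The outer pieces $A_{[0,\pi/3]}$ and $A_{[2\pi/3,\pi]}$ are deformation
retracts of $U$ and $V$ by Lemma \ref{coords}(b), so they are simply
connected. Cap the cylinder with a singular disc in each of them to obtain
a map $\ell:S^2\to A$. The map $f$ collapses each boundary circle of the
cylinder to a point, and identifies the resulting sphere with a projective
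line. Each of the two discs becomes a $2$-cycle in a conic, and so has
even degree. Hence $x(\ell)$ is odd.

It follows that $H_2(A)$ is the union of $\ZZ m$ and $\ell+\ZZ m$, which
$x$ maps bijectively onto the even and the odd integers respectively.
\end{proof}

\begin{theorem}\label{main}
The closed $6$-manifold $A$ is simply connected, and
$$H^q(A)=\begin{cases}
\ZZ&q=0,2,4,6;\\
\ZZ^4&q=3;\\
0&\text{otherwise}.
\end{cases}$$
There are generators $x$, $s_1,\dots,s_4$, $y$, $z$ in degrees $2,3,4,6$
respectively such that
$$x^2=4y,\qquad xy=s_1s_2=s_3s_4=z.$$
Up to graded commutativity, these are the only nonzero products of two of
the generators.
\end{theorem}

\begin{proof}
We know that $\pi_1(A)=1$ and $H_2(A)=\ZZ$. Universal coefficients and
Poincar\'e duality give the groups for $q\ne3$, and show that $H^3(A)$ is
free.

The spaces $W_{(0,\pi)}$ and $W_{(0,\pi]}$ have Euler characteristic zero,
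since they have $K$ as a factor. So $\chi(W_{[0,\pi)})=\chi(G^2)=0$, and
$\chi(A)=0$ by Lemma \ref{coords}(a). Thus $H^3(A)$ has rank $4$.

Let $z$ be the class with $z[A]=1$. By Lemma \ref{H2}, $x$ generates
$H^2(A)$, so duality provides a generator $y$ with $xy=z$. Lemma
\ref{cube} then gives $x^2=4y$. The cup product on $H^3(A)$ is alternating
and unimodular, so it has a symplectic basis $s_1,\dots,s_4$. The
remaining products vanish for reasons of degree.
\end{proof}

\section{The prequantum line bundle}\label{s:preq}

Let $P\to Z$ be a principal circle bundle with Euler class $\varepsilon$,
where $Z$ is a closed manifold with torsion-free cohomology. The Gysin
sequence splits to give
\begin{equation}\label{gysin}
\begin{split}
H^q(P)\cong{}&\coker\bigl(\varepsilon:H^{q-2}(Z)\to H^q(Z)\bigr)\\
&\oplus\ker\bigl(\varepsilon:H^{q-1}(Z)\to H^{q+1}(Z)\bigr).
\end{split}
\end{equation}

With the usual normalization, which is that of \cite{HJSX}, the prequantum
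line bundle over $A$ is the one whose Chern class generates $H^2(A)$. The
sign of the generator does not matter here. Multiplication by $x$ sends
$1\mapsto x$, $x\mapsto4y$, $y\mapsto z$, and kills $z$ and the $s_l$. So
\eqref{gysin} yields the following.

\begin{theorem}\label{preq}
The unit circle bundle $P$ of the prequantum line bundle has
$$H^q(P)=\begin{cases}
\ZZ&q=0,7;\\
\ZZ^4&q=3;\\
\ZZ^4\oplus\ZZ/4&q=4;\\
0&\text{otherwise}.
\end{cases}$$
\end{theorem}

\section{The $9$-manifold $M$}\label{s:M}

\subsection{Transition function of $M\to A$}

An equivariant map from a principal bundle to its structure group is a
trivialization. The frames $h$ and $g$ are such maps.

\begin{corollary}\label{trans}
The principal $K$-bundle $M\to A$ is trivialized by $h$ over $U$ and by
$g$ over $V$. In the coordinates of Lemma \ref{coords}(b), the transition
function is $\tau(\theta,g,h)=g^{-1}h$. \qed
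\end{corollary}

Let $E\to A$ be the associated vector bundle with fibre $\RR^3$. We use
the following standard fact. If $c$ is an integral lift of $w_2$ of an
oriented $3$-plane bundle, then that bundle is $\mathfrak{su}(\mathcal E)$
for a Hermitian bundle $\mathcal E$ of rank $2$ with $c_1(\mathcal E)=c$,
and its Pontrjagin class is $c_1(\mathcal E)^2-4c_2(\mathcal E)$.

\begin{lemma}\label{classes}
$w_2(E)=x\bmod2$ and $p_1(E)=\pm4y$.
\end{lemma}

\begin{proof}
Let $\ell$ and $m$ be the spheres in the proof of Lemma \ref{H2}. The
clutching loop of $\ell^*E$ is $\bar T$, which generates $\pi_1(K)$. So
$w_2(E)$ is the nonzero element of $H^2(A;\ZZ/2)$.

Let $E_0$ be the bundle on the unreduced suspension $\Sigma K$ whose
clutching function is the identity. Then $E$ is the pullback of $E_0$ by
$(\theta,\tau):A\to\Sigma K$. The map $S^4=\Sigma G\to\Sigma K$ has degree
$2$ on $H^4$. It pulls $E_0$ back to the adjoint bundle of the
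quaternionic Hopf bundle, which has $p_1=\pm4$. So $p_1(E_0)$ is twice a
generator of $H^4(\Sigma K)=\ZZ$. Up to sign, a generator pulls back to
the Poincar\'e dual of the regular fibre $(\theta,\tau)^{-1}(\pi/3,1)=m$.
This dual is $2y$, because $x(m)=2$.
\end{proof}

\subsection{Cohomology of $M$}

By Lemma \ref{classes} we can write $E=\mathfrak{su}(\mathcal E)$, with
$c_1(\mathcal E)=x$ and $c_2(\mathcal E)=\kappa y$, where
$4-4\kappa=\pm4$. The sphere bundle of $E$ is $Z:=\PP(\mathcal E)$. Being
the oriented frame bundle of $E$, the space $M$ is the unit circle bundle
of the vertical tangent bundle of $Z$. By the projective bundle formula,
$H^*(Z)$ is free over $H^*(A)$ on $1$ and $\xi=c_1(\mathcal O(1))$, with
$\xi^2+x\xi+\kappa y=0$. The Euler class of $M\to Z$ is
$\varepsilon=x+2\xi$. Multiplication by $\varepsilon$ acts by
\begin{align*}
1&\mapsto x+2\xi,& s_l&\mapsto2s_l\xi,\\
x&\mapsto4y+2x\xi,& \xi&\mapsto-2\kappa y-x\xi,\\
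y&\mapsto z+2y\xi,& x\xi&\mapsto-2\kappa z-4y\xi,\\
z&\mapsto2z\xi,& y\xi&\mapsto-z\xi,
\end{align*}
and kills $s_l\xi$ and $z\xi$. The second and third lines each give a
$2\times2$ matrix with determinant $4\kappa-4=\mp4$ and an entry $\pm1$.
Both maps are therefore injective with cokernel $\ZZ/4$. Applying
\eqref{gysin}, we obtain the following.

\begin{theorem}\label{cohM}
$$H^q(M)=\begin{cases}
\ZZ&q=0,2,7,9;\\
\ZZ^4&q=3;\\
\ZZ/4&q=4;\\
(\ZZ/2)^4&q=5;\\
\ZZ^4\oplus\ZZ/4&q=6;\\
0&\text{otherwise}.
\end{cases}$$
\end{theorem}

The resulting mod $2$ Betti numbers $1,0,1,5,5,5,5,1,0,1$ agree with those
in \cite{SS}.

\section{Commuting pairs}\label{s:pairs}

The groups $H^*(\Trefor)$ and the homotopy type of the suspension of
$\Trefor$ were found in \cite{AC,BJS}, and the homotopy type of $\Trefor$
itself in \cite{HJSX}. The latter can be read off from a cell structure.

\begin{theorem}\label{pairs}
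$\Trefor\simeq S^2\vee S^3\vee S^3\vee(S^3\cup_2e^4)$. In particular, the
nonzero reduced cohomology groups of $\Trefor$ are $\ZZ,\ZZ^2,\ZZ/2$ in
degrees $2,3,4$, and all products of reduced classes vanish.
\end{theorem}

\begin{proof}
Let $S^2$ be the unit sphere in $\im\HH$, let
$Q:=[0,\pi]\times[-\pi,\pi]$, and define
$$\Psi:S^2\times Q\to\Trefor,\qquad
\Psi(n,\alpha,\beta):=(e^{\alpha n},e^{\beta n}).$$
This maps $S^2\times\partial Q$ onto the chain of three $3$-spheres
$$Y:=(\{1\}\times G)\cup(G\times\{-1\})\cup(\{-1\}\times G),$$
and maps the rest bijectively onto $\Trefor\setminus Y$. So $\Trefor$ is
obtained from $Y$ by attaching the $2$-cell $\{i\}\times Q$, which gives a
space $Y'$, and then one $4$-cell.

Since $Y$ is simply connected, $Y'\simeq S^2\vee S^3\vee S^3\vee S^3$.
This wedge is the $4$-skeleton of the corresponding product. Hence the
collapse $Y'\to Y'/Y=S^2$ and the Hurewicz map give an isomorphism
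$$\pi_3(Y')\cong\pi_3(S^2)\oplus H_3(Y')=\pi_3(S^2)\oplus\ZZ^3.$$
We compute the two components of the attaching map of the $4$-cell.

The first is zero, because projection to $Q$ extends the collapse to a map
$\Trefor\to Q/\partial Q$. The second is $\Psi_*[S^2\times\partial Q]$.
The sides $\beta=\pm\pi$ carry the same map with opposite orientations,
and cancel. Each of the sides $\alpha=0,\pi$ covers its $3$-sphere twice,
the sheets being exchanged by the orientation-preserving involution
$(n,\beta)\mapsto(-n,-\beta)$. The second component is therefore
$(\pm2,0,\pm2)$. Every element of $\mathrm{GL}_3(\ZZ)$ is induced by a
self-equivalence of $S^3\vee S^3\vee S^3$, so we may replace this vector
by $(0,0,2)$. This gives the stated wedge. It is a suspension, so its
reduced cup products vanish.
\end{proof}

\end{document}
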